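\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
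\DeclareMathOperator{\dlog}{dlog}

\title[$\mu$-invariants and quadratic twists]
{On $\mu$-invariants of quadratic twists of ordinary abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa invariants; Greenberg's conjecture; quadratic twists; function fields}

\begin{document}

\begin{abstract}
We determine the Iwasawa $\mu$-invariant, along the unramified $\Z_p$-extension, of a general quadratic twist of an ordinary abelian variety over a function field of odd characteristic $p$. It is the amount by which the Faltings height exceeds its minimum on the isogeny class. Thus the function field analogue of Greenberg's $\mu = 0$ conjecture, which fails for some elliptic curves, holds for general twists, in any dimension and with arbitrary bad reduction.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Greenberg \cite[Conjecture 1.11]{Gre99} conjectures that an elliptic curve over $\Q$ with ordinary reduction at $p$ is isogenous to one with vanishing $\mu$-invariant. Over global function fields of characteristic $p$, the $\mu$-invariant along the unramified $\Z_p$-extension is studied by Ochiai--Trihan \cite{OT09} and Lai--Longhi--Suzuki--Tan--Trihan \cite{LLSTT21}. The latter authors show that the literal analogue of the conjecture is false \cite[Section 5.3]{LLSTT21}. In this paper, we will prove that it becomes true after a general quadratic twist, for every ordinary abelian variety in odd characteristic.

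Let $K$ be a global function field of characteristic $p > 2$, with constant field $\F_q$ and complete curve $X$ of genus $g_X$. Let $A$ be an abelian variety over $K$ and $\cA$ its N\'eron model. Write $\mu_{A/K}$ for the $\mu$-invariant of the dual Selmer group of $A$ over the constant $\Z_p$-extension of $K$, divided by $[\F_q : \F_p]$. The Faltings height of $A$ is $h(A) = -\deg \Lie \cA$. Let $h_{\min}(A)$ be its least value on the isogeny class of $A$ over $K$. We say that $A$ is ordinary if it is so over an algebraic closure of $K$. This puts no restriction on the reduction of $A$ at any given place, and it holds for every non-isotrivial elliptic curve.

Set $K^{(n)} = K\F_{q^n}$. Let $\mathcal{X}_m(n)$ be the finite set of quadratic characters of $K^{(n)}$ whose conductor has degree $2m$. Denote the twist of $A$ by $\chi \in \mathcal{X}_m(n)$ by $A^\chi$. Our main result is the following:

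\begin{theorem}[Theorem \ref{thm:finite}] \label{intro:main}
Let $A$ be ordinary and let $m$ be sufficiently large. As $n \to \infty$, we have
\[
	\mu_{A^\chi / K^{(n)}} = h(A) - h_{\min}(A)
\]
for a proportion $1 - O(q^{-n})$ of the characters $\chi \in \mathcal{X}_m(n)$. In particular, these twists are isogenous to abelian varieties with $\mu = 0$. If $A$ is an elliptic curve whose $j$-invariant is not a $p$-th power, then they have $\mu = 0$ themselves.
\end{theorem}

The closest earlier result is \cite[Theorem 6.3.1]{LLSTT21}: for $p > 3$, one has $\mu = 0$ on a dense open subset of the space of all elliptic curves with discriminant of a given large degree. This gives no information on the twists of a given curve, or on higher dimensions. Other vanishing results concern isotrivial abelian varieties \cite[Theorem 1.8]{OT09} and particular families of elliptic curves \cite{Ulm19, LLSTT21}. To our knowledge, it was not known that an arbitrary ordinary $A$ has, up to isogeny, even one twist with $\mu = 0$. For primes different from the characteristic, see \cite{Ray26}.

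The right-hand side in Theorem \ref{intro:main} is a lower bound for every twist unramified at the bad places of $A$. This follows from the isogeny formula of Ghosh--Ray--Suzuki \cite{GRS24}. What we prove is that a general twist has no other source of $\mu$. We can express this as a criterion, similar in form to Faltings's cohomological criterion for the semistability of vector bundles \cite{Fal93}:

\begin{theorem}[Theorem \ref{thm:criterion}]
An ordinary $A$ has minimal height in its isogeny class if and only if $\mu_{A^\chi/K^{(n)}} = 0$ for some $n$ and some quadratic character $\chi$ of $K^{(n)}$ unramified at the bad places of $A$.
\end{theorem}

The variation of heights in isogeny classes is studied by Griffon--Le Fourn--Pazuki \cite{GLP25}. For semistable $A$, we can read off the minimum from twisted $L$-functions. Let $\theta_{A^\chi}$ be the sum of $1 - \lambda$ over the slopes $\lambda < 1$ of the numerator of the $L$-function of $A^\chi$, normalized so that $q^n$ has slope $1$. For elliptic curves, upper bounds for such quantities are given by P\'al \cite{Pal10}.

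\begin{theorem}[Theorem \ref{thm:slopes}]
Let $A$ be ordinary and everywhere semistable. For $m$ large and a proportion $1 - O(q^{-n})$ of $\chi \in \mathcal{X}_m(n)$, we have
\[
	\theta_{A^\chi} = h_{\min}(A) + (m + g_X - 1) \dim A.
\]
\end{theorem}

Over any perfect constant field, $\mu_{A/K}$ makes sense as the dimension of Suzuki's Tate--Shafarevich scheme \cite{Suz20}. We will prove a geometric form of Theorem \ref{intro:main} in this generality (Theorem \ref{thm:general}) and deduce the statements above from it. We do not treat non-ordinary $A$ or $p = 2$, and we obtain no density statement over a fixed finite field.

As in Mazur--Rubin \cite{MR10}, we shrink a Selmer group by adding ramification to the twisting character. However, the quantity to be lowered here is a dimension, and twisting changes the group scheme $A[p]$ itself, so the mechanism is different. We let $p^j + 1$ new branch points collide at a point, following the local equation $y^2 = t^{p^j+1} - \epsilon$. If the Selmer group keeps a positive dimension along this family, then the isogeny formula provides a reciprocity law that forces a certain residue to vanish. For a suitable $j$, we show that this residue has $\epsilon$-adic valuation exactly $1/p^j$.


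\section{Notation and conventions}

Throughout, $k$ is a perfect field of characteristic $p > 2$, and $X$ is a smooth projective geometrically connected curve over $k$ of genus $g_X$, with $K = k(X)$. The completion of $K$ at a closed point $v$ is $K_v$, and $t_v$ is a uniformizer. Cohomology of group schemes is fppf cohomology. Varieties and algebraic groups over an algebraically closed field are identified with their sets of points. A superscript ``$-$'' denotes the subgroup on which a given involution acts by $-1$.

We write $F$ for the $p$-th power map on functions and $C$ for the Cartier operator on $1$-forms. The same letters denote their tensor products with the identity of an \'etale local system of $\F_p$-vector spaces. We freely use the standard facts on a $p^{\pm 1}$-linear endomorphism $\Phi$ of a finite-dimensional vector space over an algebraically closed field. The map $\Phi - 1$ is surjective with finite kernel, and the space is the direct sum of the span of this kernel and a subspace on which $\Phi$ is nilpotent.


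\section{Heights and \texorpdfstring{$\mu$}{mu}-invariants of quadratic twists}

In this section, we will recall the two results on Tate--Shafarevich schemes that we need and apply them to twists. Let $A$ be an abelian variety over $K$ with N\'eron model $\cA$, and set $h(A) = -\deg \Lie \cA$.

By \cite[Theorem 3.4.1]{Suz20}, there is a group $\mathbf{H}^1(X, \cA)$, the perfection of a smooth group scheme over $k$, whose group of points over an algebraically closed extension $k'$ of $k$ is $H^1(X_{k'}, \cA)$. Its identity component is unipotent. Its component group is torsion of cofinite type, hence countable. Define
\[
	\mu_{A/K} = \dim \mathbf{H}^1(X, \cA).
\]
This number is unchanged by perfect extensions of $k$. For finite $k$, it is the $\mu$-invariant of the introduction by \cite[Theorem 2.4.3]{LLSTT21}.

Let $\psi \colon A \to A'$ be an isogeny and $\mathcal{N}$ the closure of its kernel in $\cA$. The isogeny formula \cite[Theorem 10.3]{GRS24} states that $\mu_{A'/K} - \mu_{A/K} = \deg(R\Lie \mathcal{N}) - c(\psi)$. The two terms are
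\begin{align*}
	\deg(R\Lie \mathcal{N}) &= \deg \Lie \cA - \deg \Lie(\cA/\mathcal{N}), \\
	c(\psi) &= \deg \Lie \cA' - \deg \Lie(\cA/\mathcal{N}).
\end{align*}
Hence the formula reads
\begin{equation} \label{eq:isogeny}
	\mu_{A'/K} - \mu_{A/K} = h(A') - h(A).
\end{equation}
In particular, $h$ attains a minimum $h_{\min}(A)$ on the isogeny class of $A$.

\begin{proposition} \label{prop:twist}
Let $\pi \colon Y \to X$ be a smooth double cover, \'etale over the bad places of $A$, with quadratic character $\chi$. Let $\cA^\chi$ be the N\'eron model of $A^\chi$. Then $H^1(X, \cA^\chi)[p^\infty] \cong H^1(Y, \cA)[p^\infty]^-$. For every $A'$ isogenous to $A$, we have
\[
	\mu_{A'^\chi/K} - \mu_{A^\chi/K} = h(A') - h(A).
\]
In particular, $\mu_{A^\chi/K} \ge h(A) - h_{\min}(A)$.
\end{proposition}

\begin{proof}
The pullback of $\cA$ to $Y$ is a N\'eron model, and so is its Weil restriction to $X$. The latter receives a morphism from $\cA \times \cA^\chi$ that is invertible up to a power of $2$. This gives the first assertion. Writing $\pi_* \Order_Y = \Order_X \oplus L^{-1}$, it also gives $\Lie \cA^\chi \cong \Lie \cA \otimes L^{-1}$. Thus $h(A^\chi) = h(A) + \dim A \cdot \deg L$, and similarly for $A'$. Now apply \eqref{eq:isogeny} to the twists.
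\end{proof}


\section{Cocycles for ordinary group schemes} \label{sec:cocycles}

From here through Theorem \ref{thm:vanishing}, we assume that $k$ is uncountable and algebraically closed and that $A$ is ordinary. The letter $k'$ denotes an algebraically closed extension of $k$. In this section, we will describe torsors under subgroups of $A[p]$ by functions and differential forms. The description rests on Artin--Milne \cite{AM76}. For elliptic curves, compare \cite{Vol90, Ulm91}.

A subgroup scheme $N \subset A[p]$ is determined by its identity component and by its image in the \'etale quotient of $A[p]$. Indeed, two subgroups with the same data differ by a homomorphism from an \'etale group to an infinitesimal one. Since the identity component is multiplicative, there are only finitely many $N$. We denote the closure of $N$ in $\cA$ by the same letter. Fix a nonempty finite set $S \subset X$, with complement $U$, such that $\cA$ is an abelian scheme over $U$ and such that, for all $N' \subset N \subset A[p]$, the quotient $N/N'$ over $U$ is an extension of a finite \'etale group by a multiplicative one.

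Given $N$, write
\[
	0 \to M \to N \to Q \to 0
\]
over $U$, with $M$ multiplicative and $Q$ \'etale. Let $M^D$ be the Cartier dual of $M$. Consider the vector bundles
\[
	\cQ = Q \otimes \Order_U, \qquad
	\cM = \Hom(\mu_p, M) \otimes \Order_U, \qquad
	\cM^\vee = M^D \otimes \Order_U.
\]
An $M$-torsor $P$ over a $U$-scheme $Y$ has a logarithmic derivative $\dlog P \in \Gamma(Y, \cM \otimes \Omega^1_{Y/k})$. For the $\mu_p$-torsor $x^p = u$, it is $du/u$. If $e$ is a local section of $Q$, let $\kappa(e)$ be the logarithmic derivative of the fiber of $N$ over $e$. This is additive in $e$, so it extends to a linear map
\[
	\kappa \colon \cQ \to \cM \otimes \Omega^1_U.
\]
Since $C\kappa(e) = \kappa(e)$, we have $C\kappa(Fg) = \kappa(g)$ for all sections $g$ of $\cQ$.

Now let $Y$ be either a smooth curve finite over $U$, or $\Spec k'((t_v))$ for some $v \in S$.

\begin{definition}
A \emph{cocycle} on $Y$ is a pair $(f, \eta) \in \Gamma(Y, \cQ) \times \Gamma(Y, \cM \otimes \Omega^1_Y)$ such that
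\begin{equation} \label{eq:cocycle}
	\eta - C\eta = \kappa(f).
\end{equation}
A \emph{coboundary} is a cocycle of the form $\partial g = (Fg - g, \kappa(Fg))$ with $g \in \Gamma(Y, \cQ)$.
\end{definition}

Let $\Lambda$ be a lattice in the space of $\cM$-valued forms over a Laurent series field with uniformizer $t$. As $C\Lambda$ is bounded and $C(t^{-pi}\Lambda) = t^{-i}C\Lambda$, we have
\begin{equation} \label{eq:poles}
	C(t^{-i}\Lambda) \subset t^{1-i}\Lambda \quad \text{for all large } i.
\end{equation}
Thus a bound on the poles of $f$ in \eqref{eq:cocycle} gives a bound on the poles of $\eta$.

\begin{proposition} \label{prop:cocycles}
The group $H^1(Y, N)$ is isomorphic to the group of cocycles modulo coboundaries, functorially in $Y$. We have $H^2(Y, N) = 0$, and every $f \in \Gamma(Y, \cQ)$ is the first component of a cocycle. If $Y$ is a curve, then $H^1(Y, M)$ is finite.
\end{proposition}

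\begin{proof}
Since $Y$ is affine, $H^0(Y, Q)$ and $H^1(Y, Q)$ are the kernel and cokernel of $F - 1$ on $\Gamma(Y, \cQ)$, and $H^2(Y, Q) = 0$. Likewise, $H^1(Y, M)$ and $H^2(Y, M)$ are the kernel and cokernel of $1 - C$ on $\Gamma(Y, \cM \otimes \Omega^1_Y)$, the first identification being $\dlog$ (\cite{AM76}; see also \cite[Chapter III, Proposition 4.14]{Mil80}).

If $Y$ is a curve, then by \eqref{eq:poles} this space of forms is a union of finite-dimensional $C$-stable subspaces, one of which contains $\ker(1 - C)$. So $H^1(Y, M)$ is finite and $H^2(Y, M) = 0$. If $Y = \Spec k'((t_v))$, then again $H^2(Y, M) = 0$, because $M$ is the kernel of an isogeny of tori and tori have no higher cohomology over this field \cite[Chapter X, Section 7]{Ser79}. This proves everything except the first assertion.

Let $P$ be an $N$-torsor over $Y$. Let $\theta$ be the logarithmic derivative of the $M$-torsor $P \to P/M$. Translation by a section $e$ of $Q$ changes $\theta$ to $\theta + \kappa(e)$. Since $H^1(Y, \cQ) = 0$, there is $\gamma \in \Gamma(P/M, \cQ)$ that translation by $e$ changes to $\gamma + e$. Then
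\begin{equation} \label{eq:torsor}
	(f, \eta) = (F\gamma - \gamma, \; \kappa(F\gamma) - \theta)
\end{equation}
descends to $Y$. It is a cocycle, and another choice of $\gamma$ changes it by a coboundary. We obtain a homomorphism from $H^1(Y, N)$ to the group $H$ of cocycles modulo coboundaries. Up to signs, it is compatible with the long exact sequence for $M \to N \to Q$ and the exact sequence
\[
	\ker(F - 1) \xrightarrow{\kappa} \ker(1 - C) \to H \to \operatorname{coker}(F - 1) \to 0.
\]
It is therefore bijective by the five lemma.
\end{proof}

Note that the construction \eqref{eq:torsor} makes sense over any affine $U$-scheme and commutes with pullback.


\section{Selmer conditions in the local case}

In this section, we will show that the local conditions defining Selmer groups are given by polynomial equations in the Laurent coefficients of a cocycle. This is all we need to know about the reduction of $A$ at $S$.

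Call a subset $\Sigma \subset k^{\mathbb{N}}$ \emph{admissible} if it is defined by countably many constructible conditions, each involving finitely many coordinates. The same conditions define a subset $\Sigma(k') \subset k'^{\mathbb{N}}$. Since $k$ is uncountable, a countable system of such conditions has a solution as soon as each finite subsystem has one. Indeed, by Chevalley's theorem we can choose the coordinates one at a time, because countably many constructible subsets of the line with the finite intersection property have a common point. We refer to this standard fact as compactness.

\begin{proposition} \label{prop:admissible} \mbox{}
\begin{enumerate}
\item An inclusion between admissible sets over $k$ remains true over $k'$.
\item Finite unions of admissible sets, and their images under maps with polynomial coordinates, are admissible, compatibly with passing to $k'$.
\item An admissible subgroup of $k^{\mathbb{N}}$ is the zero set of countably many additive polynomials.
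\end{enumerate}
\end{proposition}

\begin{proof}
(1) By compactness, each condition for the larger set follows from finitely many conditions for the smaller one. Such an implication persists over $k'$.

(2) Unions are clear. By compactness, $y$ is in the image of $\Sigma$ under $(P_i)_i$ if and only if, for every $r$, the first $r$ conditions for $\Sigma$ and the first $r$ equations $P_i(x) = y_i$ have a common solution. This is a constructible condition on $y$.

(3) An admissible set is determined by its projections to the spaces $k^r$. By (2), it is enough to show that an admissible subgroup $H \subset k^r$ is closed, since closed subgroups of $\Ga^r$ are cut out by additive polynomials. The group $H$ contains a countable intersection of dense open subsets of its closure $\overline{H}$. So $H$ meets $x - H$ for every $x \in \overline{H}$, whence $H = \overline{H}$.
\end{proof}

\begin{definition}
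Let $v \in S$. A cocycle over $k'((t_v))$ is \emph{Kummer} if its class maps to zero in $H^1(k'((t_v)), A)$.
\end{definition}

For a section $g$ of $\cQ$ over $k'((t_v))$, let $\ord_v g$ be the least valuation of its coordinates in an $\F_p$-basis of $Q$ over a separable closure. Let $\cQ(n)$ be the extension of $\cQ$ to a vector bundle on $X$ defined by $\ord_v \ge -n$ for all $v \in S$. We have $\ord_v Fg = p \ord_v g$. Hence, for $n \ge 0$,
\begin{equation} \label{eq:ord}
	\ord_v g \ge -n \iff \ord_v(Fg - g) \ge -pn.
\end{equation}

\begin{proposition} \label{prop:kummer}
Let $n$ be sufficiently large. Every Kummer class over $k'((t_v))$ is represented by a cocycle with $\ord_v f \ge -pn$. The Kummer cocycles with $\ord_v f \ge -pn$ are defined by additive polynomial equations in their coefficients. These equations have coefficients in $k$ and do not depend on $k'$.
\end{proposition}

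\begin{proof}
The Kummer classes are those of the fibers of $A \to A' := A/N$ over rational points. Embed $A'$ in a projective space over $K_v$, and let $V_i \subset A'$ be the standard affine charts. Every point $P \in A'(k'((t_v)))$ lies in some $V_i$ with affine coordinates in $k'[[t_v]]$. Apply \eqref{eq:torsor} to the torsor $A \to A'$ over $V_i$ to get a pair $(f_i, \eta_i)$. The fiber over $P$ is then represented by $(P^* f_i, P^* \eta_i)$. This pair has poles bounded independently of $P$ and $k'$, and its coefficients are polynomials in those of the coordinates of $P$. The first assertion follows.

By \eqref{eq:ord}, the cocycles in the second assertion are exactly the sums $(P^* f_i, P^* \eta_i) + \partial g$ with $\ord_v g \ge -n$. Now apply Proposition \ref{prop:admissible}.
\end{proof}


\section{Selmer groups in families of double covers}

We will now define Selmer groups for double covers of $X$, including singular ones, and study how their dimensions vary.

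Let $T_m$ be the variety of pairs $(L, \sigma)$ up to isomorphism, where $L$ is a line bundle of degree $m$ and $\sigma \in \Gamma(X, L^2)$ has no zero on $S$. For $m \ge g_X$, it is a dense open subset of a projective bundle over $\Pic^m X$, hence irreducible. We always take $m \ge \max(g_X, 1)$. We call $\sigma$ \emph{reduced} if its zeros are simple, which is the case for general $\sigma$.

Let $Y_\sigma = \Spec(\Order_X \oplus L^{-1})$ be the double cover with local equation $y^2 = \sigma$. We regard sections of $L^{-1}$ as anti-invariant functions $ay$ on $Y_\sigma$, and sections of $\Omega^1_X \otimes L$ as anti-invariant rational forms $a \, dt/y$. If $\sigma$ is reduced, these are all the regular anti-invariant functions and forms. Choosing a point of $Y_\sigma$ above each $v \in S$, we can expand them over $K_v$. The other choice only changes a sign.

Let $Z_n(N, \sigma)$ be the group of pairs
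\[
	(f, \eta) \in \Gamma(X, \cQ(pn) \otimes L^{-1}) \times \Gamma(U, \cM \otimes \Omega^1_X \otimes L)
\]
whose expansion at each $v \in S$ is a Kummer cocycle. Such a pair satisfies \eqref{eq:cocycle} identically. For large $n$, by \eqref{eq:poles} and Proposition \ref{prop:kummer}, $Z_n(N, \sigma)$ is a closed subgroup of a finite-dimensional vector space. Set $B_n(\sigma) = \Gamma(X, \cQ(n) \otimes L^{-1})$. The homomorphism $\partial \colon B_n(\sigma) \to Z_n(N, \sigma)$ has finite kernel.

\begin{proposition} \label{prop:selmer}
For $n$ large in terms of $m$, the group $Z_n(N, \sigma)/\partial B_n(\sigma)$ and its dimension $d(N, \sigma)$ are independent of $n$. If $\sigma$ is reduced and $U_\sigma \subset Y_\sigma$ is the preimage of $U$, then this group is
\[
	\Sel(N, \sigma) := \ker\Bigl( H^1(U_\sigma, N)^- \to \bigoplus_{v \in S} H^1(K_v, A) \Bigr).
\]
\end{proposition}

\begin{proof}
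Take $n$ as in Proposition \ref{prop:kummer} and such that $H^1(X, \cQ(n) \otimes L^{-1}) = 0$ for all $L$ of degree $m$. For $n' \ge n$, the map $Z_n/\partial B_n \to Z_{n'}/\partial B_{n'}$ is injective by \eqref{eq:ord}. Given $(f, \eta) \in Z_{n'}$, there are local sections $g_v$ with $\ord_v(f - Fg_v + g_v) \ge -pn$. By the vanishing of $H^1$, there is $g \in \Gamma(U, \cQ \otimes L^{-1})$ with $\ord_v(g - g_v) \ge -n$ for all $v \in S$. Then $(f, \eta) - \partial g \in Z_n$, and $g \in B_{n'}$ by \eqref{eq:ord}. So the map is bijective. The last assertion follows from Proposition \ref{prop:cocycles}, as $p$ is odd.
\end{proof}

Thus $\Sel(N, \sigma)$ is finite if $d(N, \sigma) = 0$ and uncountable otherwise.

\begin{proposition} \label{prop:semicont} \mbox{}
\begin{enumerate}
\item The function $\sigma \mapsto d(N, \sigma)$ is upper semicontinuous on $T_m$.
\item Let $z \in U$ with $\sigma(z) \ne 0$, and let $u$ be the canonical section of $\Order_X(rz)$, where $r \ge 1$. Then $d(N, \sigma u^2) \le d(N, \sigma)$.
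\end{enumerate}
\end{proposition}

\begin{proof}
(1) \'Etale locally on $T_m$, we can choose a universal pair $(L, \sigma)$ and points of $Y_\sigma$ above $S$. The coefficients of the expansions at $S$ then depend algebraically on $\sigma$. By Proposition \ref{prop:kummer}, the groups $Z_n(N, \sigma)$ are the fibers of a closed subset of a vector bundle. The dimension of a group is its dimension at the origin, and fiber dimension is upper semicontinuous along the zero section. Finally, $\dim B_n(\sigma)$ is constant.

(2) We view the elements of $Z_n(N, \sigma u^2)$ on $Y_\sigma$. They satisfy the conditions defining $Z_n(N, \sigma)$, except that $f$ vanishes to order at least $r$ at $z$ and $\eta$ may have a pole of order at most $r$ there. As $\eta - C\eta$ is regular at $z$, this pole is at most simple, with residue in the finite group $\Hom(\mu_p, M_z)$. So a closed subgroup $Z'$ of finite index in $Z_n(N, \sigma u^2)$ lies in $Z_n(N, \sigma)$.

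If $g \in B_n(\sigma)$ and $\partial g \in Z'$, then $g$ agrees to order $r$ at $z$ with an element of the finite group $Q_z$. So $\partial B_n(\sigma u^2)$ has finite index in $Z' \cap \partial B_n(\sigma)$. The inequality follows.
\end{proof}

\begin{definition}
Let $d(N)$ be the minimum of $d(N, \sigma)$ over all $m$ and all $\sigma \in T_m$.
\end{definition}

\begin{proposition} \label{prop:generic}
For all large $m$, there is a dense open subset of $T_m$ on which $d(N, \sigma) = d(N)$ for every $N \subset A[p]$.
\end{proposition}

\begin{proof}
If the minimum for $N$ is attained on $T_m$, then it is attained on every $T_{m+r}$ by Proposition \ref{prop:semicont} (2), and on a dense open subset by (1). There are only finitely many $N$.
\end{proof}


\section{A reciprocity law for Selmer groups of positive dimension}

In this section, we will use the isogeny formula to turn a Selmer group of positive dimension into a nontrivial linear relation among local Kummer cocycles. For a section $\varphi$ of $\cM^\vee = M^D \otimes \Order$, we take $d\varphi$ coordinatewise in a basis of $M^D$. We have the identity
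\begin{equation} \label{eq:adjoint}
	\Res \pair{\eta}{F\varphi} = (\Res \pair{C\eta}{\varphi})^p.
\end{equation}

\begin{proposition} \label{prop:reciprocity}
Let $\sigma$ be reduced. Assume that $d(N, \sigma) > 0$ and $h(A/N) \ge h(A)$. Then there is $\varphi \in \Gamma(U, \cM^\vee \otimes L^{-1})$, with $d\varphi \ne 0$ on $U_\sigma$, that has the following property. For every $k'$, every $f \in \Gamma(U_{k'}, \cQ \otimes L^{-1})$ and all forms $\eta_v$ over $k'((t_v))$ such that each $(f, \eta_v)$ is a Kummer cocycle, we have
\[
	\sum_{v \in S} \Res_v \pair{\eta_v}{\varphi} = 0.
\]
\end{proposition}

\begin{proof}
Let $\psi \colon A \to A' = A/N$ be the quotient map. The group $H^1(K_v, A)[\psi]$ is the quotient of $H^1(K_v, N)$ by the Kummer classes. We first show that
\[
	D := \operatorname{coker}\Bigl( H^1(U_\sigma, N)^- \to \bigoplus_{v \in S} H^1(K_v, A)[\psi] \Bigr)
\]
is infinite. Let $\chi$ be the character of $Y_\sigma$. By Proposition \ref{prop:twist} and the localization sequence,
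\begin{equation} \label{eq:sha}
	H^1(X, \cA^\chi)[p^\infty] = \ker\Bigl( H^1(U_\sigma, \cA)[p^\infty]^- \to \bigoplus_{v \in S} H^1(K_v, A) \Bigr),
\end{equation}
and similarly for $A'$. The uncountable group $\Sel(N, \sigma)$ maps onto $H^1(X, \cA^\chi)[\psi]$, with finite kernel by the Lang--N\'eron theorem. Since component groups are countable, the kernel of $\mathbf{H}^1(X, \cA^\chi) \to \mathbf{H}^1(X, \cA'^\chi)$ has positive dimension. By Proposition \ref{prop:twist}, the dimension of the target is at least that of the source. Hence the cokernel of
\[
	H^1(X, \cA^\chi)[p^\infty] \to H^1(X, \cA'^\chi)[p^\infty]
\]
is infinite. As $H^2(U_\sigma, N) = 0$, every element of the target lifts to $H^1(U_\sigma, \cA)[p^\infty]^-$. Localizing the lift at $S$ embeds this cokernel in $D$. So $D$ is infinite.

Let $G$ be the group of tuples $(\xi_v)_{v \in S}$ of $\cM$-valued forms over $K_v$ with $C\xi_v = \xi_v$. Let $G_1 \subset G$ consist of the tuples $(\eta_v - \eta)_v$, where $(f, \eta)$ is an anti-invariant cocycle on $U_\sigma$ and each $(f, \eta_v)$ is a Kummer cocycle. Subtracting a global coboundary does not change $\eta_v - \eta$. So, as in the proof of Proposition \ref{prop:selmer}, we may assume in this definition that $f$ has bounded poles. Hence $G_1$ is admissible.

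The map $G \to D$ sending $(\xi_v)$ to the class of $(0, \xi_v)_v$ kills $G_1$. We claim that it is surjective. The map $F - 1$ is bijective on the completed stalks of $\cQ(-1)$ at $S$ and surjective on $H^1(X, \cQ(-1) \otimes L^{-1})$. So any tuple of local cocycles can be changed by coboundaries until its first components come from one $f \in \Gamma(U, \cQ \otimes L^{-1})$. Complete $f$ to an anti-invariant cocycle on $U_\sigma$ by Proposition \ref{prop:cocycles}, and subtract it. This proves the claim. Therefore $G_1$ has infinite index in $G$.

By Proposition \ref{prop:admissible} (3), $G_1$ is cut out by additive polynomials. By \eqref{eq:adjoint}, each of them has the form $(\xi_v) \mapsto \sum_v \Res_v \pair{\xi_v}{\varphi_v}$ on $G$, for some local sections $\varphi_v$ of $\cM^\vee$. We show that the $\varphi_v$ can be taken to be global.

Using \eqref{eq:poles}, choose $C$-stable lattices $\Lambda_v$ with $G \subset \prod_v \Lambda_v$. Let $V$ be the finite-dimensional space of sections of $\cM \otimes \Omega^1_X \otimes L$ over $U$ that lie in every $\Lambda_v$. Its $C$-fixed elements lie in $G_1$, so the linear functional defined by $(\varphi_v)$ kills their span. By \eqref{eq:adjoint}, the functional defined by $(F^a \varphi_v)$ kills all of $V$ for large $a$. By Serre duality, it agrees on $\prod_v \Lambda_v$ with the functional defined by some $\varphi \in \Gamma(U, \cM^\vee \otimes L^{-1})$. On $G$, this is the $p^a$-th power of the original polynomial.

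Suppose that all the sections $\varphi$ so obtained lie in $M^D(U_\sigma)^- \otimes k$. For $e' \in M^D(U_\sigma)^-$, the residues $\Res_v \pair{\xi_v}{e'}$ lie in $\F_p$. Then $G_1$ would have finite index in $G$. So some $\varphi$ is not constant. If $d\varphi = 0$, then $\varphi = F\varphi'$, and $\varphi'$ also annihilates $G_1$ by \eqref{eq:adjoint}. After finitely many such replacements, we have $d\varphi \ne 0$.

Now let $f$ and $\eta_v$ be as in the statement with $k' = k$. Complete $f$ to an anti-invariant cocycle $(f, \eta)$ on $U_\sigma$. The sum in question vanishes for $(\eta_v - \eta)_v \in G_1$, and it vanishes for $\eta$ by the residue theorem. This proves the case $k' = k$. For each bound on the poles of $f$, the tuples $(f, (\eta_v))$ form an admissible set by Proposition \ref{prop:kummer}. So the general case follows from Proposition \ref{prop:admissible} (1).
\end{proof}


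\section{Residues near colliding branch points}

We need one local computation. Let $R = k[[\varpi]]$ and $0 \ne \epsilon \in \varpi R$. Let $j \ge 1$ and set
\[
	r = \frac{p^j + 1}{2}, \qquad y = t^r (1 - \epsilon t^{-2r})^{1/2} \in k((t))[[\varpi]],
\]
so that $y^2 = t^{2r} - \epsilon$. Elements of $k((t))[[\varpi]]$ are series $\sum_{i \in \Z} a_i t^i$ with $a_i \in R$ and $a_i \to 0$ as $i \to -\infty$. On $R^b$, we use the standard pairing and the coordinatewise $p$-th power map $F$.

\begin{proposition} \label{prop:residue}
Let $\alpha \in R[[t]]^b$ and write
\[
	\theta = \alpha \, \frac{dt}{y} = \sum_{i \in \Z} c_i t^i \, \frac{dt}{t}.
\]
Assume that $C\theta = \theta$, that is, $c_{pi} = Fc_i$ for all $i$. Assume also that $c_0 \equiv 0 \bmod \varpi$. Let $\varphi = \sum_{i \ge 0} \varphi_i t^i \in k[[t]]^b$ satisfy $\pair{c_1}{F^j \varphi_1} \not\equiv 0 \bmod \varpi$. Then $\Res \pair{\theta}{\varphi} \ne 0$.
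\end{proposition}

\begin{proof}
The residue is $\sum_{i \ge 0} \pair{c_{-i}}{\varphi_i}$. We have $c_0 = 0$, since $c_0 = Fc_0$ and $c_0 \equiv 0$. Normalize the valuation by $\val(\epsilon) = 1$. Write $\alpha = \sum_i \alpha_i t^i$, with $\alpha_i = 0$ for $i < 0$. Write $(1 - x)^{-1/2} = \sum_l \beta_l x^l$, so that $\beta_0 = 1$ and $\beta_1 = 1/2$. Then
\begin{equation} \label{eq:coefficients}
	c_i = \sum_{l \ge 0} \beta_l \, \epsilon^l \, \alpha_{i + r - 1 + 2rl}.
\end{equation}
Hence $\val(c_{-i}) \ge (i - r + 1)/2r$. Apply this to $c_{-ip^a} = F^a c_{-i}$ and let $a \to \infty$. We get $\val(c_{-i}) \ge i/2r$. So the terms of the residue with $i \ge 2$ have valuation at least $2/(p^j + 1)$.

On the other hand, $p^j = 2r - 1$, and \eqref{eq:coefficients} gives
\[
	c_1 \equiv \alpha_r \bmod \epsilon, \qquad
	c_{-p^j} \equiv \tfrac{1}{2} \epsilon \alpha_r \bmod \epsilon^2.
\]
Therefore
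\[
	\pair{c_{-1}}{\varphi_1}^{p^j} = \pair{c_{-p^j}}{F^j \varphi_1}
	\equiv \tfrac{1}{2} \epsilon \pair{c_1}{F^j \varphi_1} \bmod \epsilon^2.
\]
So the term with $i = 1$ has valuation exactly $1/p^j$. As $1/p^j < 2/(p^j + 1)$, the sum is nonzero.
\end{proof}


\section{The generic value of \texorpdfstring{$\mu$}{mu}: general base field case}

We can now prove the vanishing theorem. We first keep the assumptions of Section \ref{sec:cocycles}, and then pass to an arbitrary perfect $k$.

\begin{theorem} \label{thm:vanishing}
Assume that $h(A/N) \ge h(A)$ for every subgroup scheme $N \subset A[p]$. Then for all large $m$, we have $\mu_{A^\chi/K} = 0$ for the characters $\chi$ of the covers in a dense open subset of $T_m$.
\end{theorem}

\begin{proof}
It is enough to show that $d(A[p]) = 0$. Indeed, $\Sel(A[p], \sigma)$ is then finite for general $\sigma$ by Proposition \ref{prop:generic}. It maps onto $H^1(X, \cA^\chi)[p]$ by \eqref{eq:sha}, and a unipotent group of positive dimension has infinite $p$-torsion.

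Suppose that $d(A[p]) > 0$. Choose $N \subset A[p]$ minimal with $d(N) > 0$. Choose a reduced $\sigma$ with $d(N', \sigma) = d(N')$ for all $N'$. Then $\Sel(N, \sigma)$ is infinite, while $\Sel(N', \sigma)$ is finite for $N' \subsetneq N$. A class in $\Sel(N, \sigma)$ that dies in $H^1(U_\sigma, N/N')$ comes from $\Sel(N', \sigma)$. Hence
\begin{equation} \label{eq:minimal}
	\Sel(N, \sigma) \to H^1(U_\sigma, N/N') \text{ has finite kernel for all } N' \subsetneq N.
\end{equation}
Let $\varphi$ be given by Proposition \ref{prop:reciprocity}.

\smallskip
\emph{Step 1. For every nonzero $e' \in M^D(K^\sep)$, there is $e \in Q(K^\sep)$ with $\pair{\kappa(e)}{e'} \ne 0$.}

The elements $e'$ that annihilate all $\kappa(e)$ form a Galois submodule, dual to a quotient $\overline{M}$ of $M$. Push out $N$ along $M \to \overline{M}$. Each fiber of the resulting extension over $Q(K^\sep)$ has zero logarithmic derivative, so it has exactly one $K^\sep$-point. These points define a splitting over $K$. Thus $\overline{M} \cong N/N'$ for some $N'$. Since $H^1(U_\sigma, \overline{M})$ is finite, \eqref{eq:minimal} forces $\overline{M} = 0$.

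\smallskip
\emph{Step 2. For large $n$, there is a homomorphism $\rho \colon \Ga \to Z_n(N, \sigma)$ with first component $s \mapsto f_* s^{p^a}$, where $\lambda(f_*) \ne 0$ for every nonzero $\lambda \in \Hom(Q(K^\sep), \F_p)$.}

The identity component of $Z_n(N, \sigma)$ is a connected closed subgroup of a vector group, so it is isomorphic to a power of $\Ga$. Choose $\rho$ with infinite image in $\Sel(N, \sigma)$, and write its first component as $\sum_{i=0}^a f_i s^{p^i}$. Add to $\rho(s)$ the coboundary of $\sum_i \sum_{0 \le l < a - i} F^l(f_i s^{p^i})$, increasing $n$ if necessary. The first component becomes $f_* s^{p^a}$ with $f_* = \sum_i F^{a-i} f_i$.

The smallest subspace $Q_1 \subset Q(K^\sep)$ with $f_* \in Q_1 \otimes K^\sep$ is Galois stable. The classes of all $\rho(s)$ die in $H^1(U_\sigma, Q/Q_1)$. So $Q_1 = Q$ by \eqref{eq:minimal}, as required.

\smallskip
\emph{Step 3. We construct a family of covers.}

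Pass to a connected finite \'etale cover of $U_\sigma$ that trivializes $Q$ and $M^D$. Choose $z \in U$ with $\sigma(z) \ne 0$ such that none of the following vanishes at a point above $z$: the form $d\varphi$, the functions $\lambda(f_*)$ for $\lambda \ne 0$, and those forms $\pair{\kappa(e)}{e'}$ that are not identically zero. Fix a point above $z$. This identifies the completions of $Y_\sigma$ and $X$ at $z$ and trivializes $Q$ and $M$ there.

For a uniformizer $t$ at $z$, let $\varphi_1 \in M^D_z \otimes k$ be the value of $d\varphi/dt$ at $z$. Let $\kappa_1(e)$ be the value of $\kappa(e)/dt$ at $z$. Fix $j_0 \ge 1$ with $p^{j_0} + 1 \ge 2g_X$. The vectors $F^j \varphi_1$ with $j \ge j_0$ span a nonzero $F$-stable subspace. As $F$ is injective, this subspace contains a nonzero element of $M^D_z$. By Step 1 and the choice of $z$, there are therefore $e \in Q_z$ and $j \ge j_0$ such that
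\begin{equation} \label{eq:nonzero}
	\pair{\kappa_1(e)}{F^j \varphi_1} \ne 0.
\end{equation}
This condition does not depend on $t$.

Set $r = (p^j + 1)/2$. By Riemann--Roch, there is $w \in K$ whose only pole is at $z$, of order $2r$. As $p \nmid 2r$, we may choose $t$ with $w = t^{-2r}$. Let $u$ be the canonical section of $\Order_X(rz)$. The sections
\[
	\sigma_x = \sigma u^2 (1 - xw) \in \Gamma(X, L(rz)^2)
\]
have no zero on $S$ for $x$ in an open neighborhood $W$ of $0$ in the affine line.

\smallskip
\emph{Step 4. For large $n$, the identity component of $Z_n(N, \sigma_0)$ contains an element $\partial g_e$, where $g_e \in B_n(\sigma)$ and $g_e \equiv e \bmod t^r$.}

For large $n$, the map $B_n(\sigma) \to Q_z \otimes k[t]/(t^r)$ is surjective. Choose a linear section $\gamma \mapsto g_\gamma$. Consider the algebraic group
\[
	\Gamma = \bigl\{ (s, \gamma) \in \Ga \times (Q_z \otimes k[t]/(t^r)) : F\gamma - \gamma \equiv f_* s^{p^a} \bmod t^r \bigr\}.
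\]
By Hensel's lemma, reduction modulo $t$ identifies $\Gamma$ with the $Q_z$-cover $F\gamma - \gamma = f_*(z) s^{p^a}$ of the $s$-line. Its quotients of degree $p$ are the Artin--Schreier covers $\zeta^p - \zeta = \lambda(f_*(z)) s^{p^a}$ with $\lambda \ne 0$. None of them is trivial, by the choice of $z$. So $\Gamma$ is connected.

For $(s, \gamma) \in \Gamma$, the first component of $\partial g_\gamma - \rho(s)$ vanishes to order at least $r$ at $z$. We thus get a homomorphism $\Gamma \to Z_n(N, \sigma_0)$. It sends $(0, e)$ to $\partial g_e$.

\smallskip
\emph{Step 5. We deform $\partial g_e$.}

Fix $n$ so large that the above applies and Proposition \ref{prop:selmer} holds for both $\sigma$ and $\sigma_x$. By Proposition \ref{prop:semicont} (2), for all $x \in W$,
\[
	d(N, \sigma_0) \le d(N, \sigma) = d(N) \le d(N, \sigma_x).
\]
Hence $\dim Z_n(N, \sigma_0) \le \dim Z_n(N, \sigma_x)$. As in the proof of Proposition \ref{prop:semicont} (1), these groups are the fibers of a closed subset of a vector bundle over $W$. Some irreducible component $\mathcal{Z}$ of this subset contains the identity components of infinitely many fibers. Then $\mathcal{Z}$ contains the zero section, and its fiber over $0$ has dimension at least $\dim Z_n(N, \sigma_0)$ at the origin. So $\mathcal{Z}$ contains the identity component of $Z_n(N, \sigma_0)$, and in particular $\partial g_e$.

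Take an irreducible curve in $\mathcal{Z}$ through $\partial g_e$ that dominates $W$. Normalizing and completing it, we get a point of $\mathcal{Z}$ with values in $R = k[[\varpi]]$. It lies over some $\epsilon \in \varpi R$ with $\epsilon \ne 0$. Set $\nu = (1 - \epsilon w)^{1/2} \in \Gamma(X \setminus \{z\}, \Order_X)[[\varpi]]$. In terms of functions and forms on $Y_\sigma$, our point is a pair
\[
	(f, \eta) = (\nu f^\circ, \; \nu^{-1} \eta^\circ),
\]
where
\[
	f^\circ \in \Gamma(X, \cQ(pn) \otimes L^{-1}(-rz)) \otimes R, \qquad
	\eta^\circ \in \Gamma(U, \cM \otimes \Omega^1_X \otimes L(rz)) \otimes R.
\]
It reduces to $\partial g_e$ modulo $\varpi$.

Let $k'$ be an algebraic closure of the fraction field of $R$. The expansion of $(f, \eta)$ at each $v \in S$ satisfies the equations of Proposition \ref{prop:kummer}, so it is a Kummer cocycle over $k'((t_v))$. Equation \eqref{eq:cocycle} for $(f, \eta)$ amounts to $\eta^\circ - C(\nu^{p-1} \eta^\circ) = \nu^2 \kappa(f^\circ)$. This is an identity of rational forms on $Y_\sigma$ with coefficients in $R^{1/p}$. Hence \eqref{eq:cocycle} also holds for the expansion at $z$.

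\smallskip
\emph{Step 6. We compute a residue in two ways.}

At $z$, put $y = t^r \nu$. The coordinates of $f$ lie in $yR[[t]]$, and those of $\eta$ lie in $R[[t]] \, dt/y$. Since $y^2$ is in the maximal ideal of $R[[t]]$, the series $g_z = -\sum_{i \ge 0} F^i f$ converges in $Q_z \otimes yR[[t]]$. It satisfies $Fg_z - g_z = f$. The form
\[
	\theta = \eta - \kappa(Fg_z)
\]
has coordinates in $R[[t]] \, dt/y$, and $C\theta = \theta$. Modulo $\varpi$, the series $g_z$ is the solution of $Fg - g = Fg_e - g_e$ that vanishes at $t = 0$, namely $g_e - e$. Hence $\theta \equiv \kappa(e) \bmod \varpi$. In the notation of Proposition \ref{prop:residue}, this gives $c_0 \equiv 0$ and $c_1 \equiv \kappa_1(e)$. By that proposition and \eqref{eq:nonzero},
\begin{equation} \label{eq:contradiction}
	\Res_z \pair{\theta}{\varphi} \ne 0.
\end{equation}

On the other hand, $H^1(X, \cQ(n) \otimes L^{-1}) = 0$. So we can match the principal part of each $\varpi$-adic coefficient of $g_z$ by a global section. This gives
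\[
	g \in \Gamma(X \setminus \{z\}, \cQ(n) \otimes L^{-1})[[\varpi]]
	\quad \text{with} \quad g_z - g \in Q_z \otimes R[[t]].
\]
Set $(\tilde f, \tilde\eta) = (f, \eta) - \partial g$. At $z$, we have
\[
	\tilde f = (F - 1)(g_z - g), \qquad \tilde\eta - \theta = \kappa(F(g_z - g)),
\]
and neither has a pole. So every $\varpi$-adic coefficient of $\tilde f$ lies in the finite-dimensional space $\Gamma(X, \cQ(pn) \otimes L^{-1})$. In particular, $\tilde f \in \Gamma(U_{k'}, \cQ \otimes L^{-1})$.

At each $v \in S$, the series $g$ has a pole of bounded order, so it defines a section over $k'((t_v))$. Thus $(\tilde f, \tilde\eta)$ is still a Kummer cocycle there. Proposition \ref{prop:reciprocity} gives $\sum_{v \in S} \Res_v \pair{\tilde\eta}{\varphi} = 0$. Each $\varpi$-adic coefficient of $\pair{\tilde\eta}{\varphi}$ is a $1$-form on $X$ that is regular on $U \setminus \{z\}$. The residue theorem now yields
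\[
	\Res_z \pair{\theta}{\varphi} = \Res_z \pair{\tilde\eta}{\varphi} = 0.
\]
This contradicts \eqref{eq:contradiction}.
\end{proof}

Here is the geometric form of our main result:

\begin{theorem} \label{thm:general}
Let $k$ be any perfect field of odd characteristic and $A$ an ordinary abelian variety over $K$. For all large $m$, there is a dense open subscheme $V_m \subset \Sym^{2m} X$ over $k$ with the following property. If $k_1/k$ is algebraic and $\chi$ is a quadratic character of $Kk_1$ whose branch divisor lies in $V_m$, then
\[
	\mu_{A^\chi/Kk_1} = h(A) - h_{\min}(A).
\]
If $A$ is an elliptic curve whose $j$-invariant is not in $K^p$, then this number is zero.
\end{theorem}

\begin{proof}
Choose an uncountable algebraically closed field $\tilde k \supset k$. Let $\mathcal{S}$ be the set of finite subgroup schemes $N$ of $A$ over $K\tilde k$ such that $A/N$ has minimal height in its isogeny class over $K\tilde k$. By Theorem \ref{thm:vanishing}, a general twist of such a quotient has $\mu = 0$.

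We claim that $\mathcal{S}$ is closed under intersection. Let $N_1, N_2 \in \mathcal{S}$ and take a general $\chi$. Then $(A/(N_1 \cap N_2))^\chi$ is an abelian subvariety of $(A/N_1)^\chi \times (A/N_2)^\chi$. The induced map on $H^1(K\tilde k, \,\cdot\,)$ has finite kernel, by Poincar\'e reducibility and the Lang--N\'eron theorem. So the subvariety also has $\mu = 0$. By Proposition \ref{prop:twist}, $h(A/(N_1 \cap N_2)) = h(A/N_1)$, proving the claim.

Thus $\mathcal{S}$ has a least element. It is stable under $\Aut(\tilde k/k)$, so it is defined over the fixed field $K$. Let $A_0$ be the corresponding quotient of $A$ over $K$. Then $h(A_0) = h_{\min}(A)$.

The projective bundle containing $T_m$ is irreducible and maps finitely onto $\Sym^{2m} X_{\tilde k}$. By Theorem \ref{thm:vanishing}, there is therefore a dense open set of reduced divisors, disjoint from the bad places, such that $\mu_{A_0^\chi/K\tilde k} = 0$ for every $\chi$ with branch divisor in this set. The largest such open set is stable under $\Aut(\tilde k/k)$, so it descends to an open subscheme $V_m$ over $k$. Proposition \ref{prop:twist} gives the formula.

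Finally, let $A$ be an elliptic curve whose $j$-invariant is not a $p$-th power. This remains so over $K\tilde k$, and $A$ is ordinary. It has no \'etale subgroup of order $p$, as it would then be the Frobenius twist of the quotient. So the quotients $A/N$ with $N \subset A[p]$ are $A$ and $A^{(p)}$. The Verschiebung $A^{(p)} \to A$ is separable, so it is injective on the Lie algebras of the N\'eron models, and $h(A^{(p)}) \ge h(A)$. Hence Theorem \ref{thm:vanishing} applies to $A$ itself.
\end{proof}


\section{The generic value of \texorpdfstring{$\mu$}{mu}: finite base field case}

In this section, $k = \F_q$ and $A$ is an ordinary abelian variety over $K$. We use the notation $K^{(n)}$ and $\mathcal{X}_m(n)$ of the introduction. Fix $m \ge \max(g_X, 1)$ so large that Theorem \ref{thm:general} applies, and let $V_m$ be as constructed in its proof. Call $\chi \in \mathcal{X}_m(n)$ \emph{general} if its branch divisor lies in $V_m$.

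\begin{theorem} \label{thm:finite}
The general characters form a proportion $1 - O(q^{-n})$ of $\mathcal{X}_m(n)$. For them, $\mu_{A^\chi/K^{(n)}} = h(A) - h_{\min}(A)$, and $A^\chi$ is isogenous to an abelian variety with $\mu = 0$.
\end{theorem}

\begin{proof}
A reduced divisor is the branch divisor of at most $2^{2g_X + 1}$ characters. It is the branch divisor of at least one if it is the divisor of a section of $L^2$ for some line bundle $L$. The pairs consisting of such a bundle and divisor are the rational points of a dense open subset of a projective bundle over $\Pic^m X$, of total dimension $2m$. So $\#\mathcal{X}_m(n)$ is at least a positive constant times $q^{2mn}$ for large $n$. The complement of $V_m$ has $O(q^{(2m-1)n})$ points over $\F_{q^n}$. This proves the first assertion. The rest follows from Theorem \ref{thm:general} and Proposition \ref{prop:twist}.
\end{proof}

\begin{theorem} \label{thm:criterion}
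We have $h(A) = h_{\min}(A)$ if and only if $\mu_{A^\chi/K^{(n)}} = 0$ for some $n$ and some quadratic character $\chi$ of $K^{(n)}$ unramified at the bad places of $A$.
\end{theorem}

\begin{proof}
One direction follows from Theorem \ref{thm:finite}, and the other from the inequality in Proposition \ref{prop:twist}.
\end{proof}

\begin{theorem} \label{thm:slopes}
If $A$ is everywhere semistable and $\chi \in \mathcal{X}_m(n)$ is general, then
\[
	\theta_{A^\chi} = h_{\min}(A) + (m + g_X - 1) \dim A.
\]
\end{theorem}

\begin{proof}
For a semistable abelian variety $B$ over a global function field of genus $g$, \cite[Theorem 4.1.1]{LLSTT21} gives
\[
	\mu_B + \theta_B = h(B) + (g - 1) \dim B + \dim \Tr B,
\]
where $\Tr B$ is the trace to the constant field. Apply this to $A$ over the quadratic extension of $K^{(n)}$ defined by $\chi$. There the height is $2h(A)$ and the genus is $2g_X - 1 + m$. Subtract the formula for $A$ over $K^{(n)}$. Each of $\mu$, $\theta$ and $\dim \Tr$ over the quadratic extension is the sum of its values for $A$ and $A^\chi$. Moreover $\Tr A^\chi = 0$, since inertia at a branch point acts on the Tate modules of $A^\chi$ through $\chi$. Hence
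\[
	\mu_{A^\chi/K^{(n)}} + \theta_{A^\chi} = h(A) + (m + g_X - 1) \dim A.
\]
Now use Theorem \ref{thm:finite}.
\end{proof}


\end{document}
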